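\documentclass[a4paper,oneside,10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\menos{\setminus}
\def\tv{{\mathtt v}}
\def\rc{{\mathring{\mathtt c}}}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cB{{\mathcal B}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\crG{{\mathscr G}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\aff}{aff}

\title[Intersection homotopy and coarsenings]
{A short proof of the invariance of intersection homotopy under coarsenings}
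\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saralegi-Aranguren and Tanr\'e have shown that the intersection homotopy groups of a CS set are
unchanged by a coarsening of the stratification, for a $K$-perversity $\ov p\leq\ov t$, in two
situations: when the regular part is preserved, and for certain Thom-Mather spaces under a
condition on the links of the strata that become regular.

We obtain both theorems from one short argument, based on Alexander duality and on the
connectivity of a join. It needs no decomposition of the coarsening, no local coefficients and no
Van Kampen theorem. It also applies to all CS sets and all $K$-perversities.
\end{abstract}

\maketitle

\tableofcontents

To a filtered space $(X,\cS)$ and a perversity $\ov p$, Gajer (\cite{Gajer}) attaches a Kan complex
$\crG_{\ov p}(X,\cS)$. Its homotopy groups are the \emph{intersection homotopy groups}
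$\pi_\star^{\ov p}(X,\cS,x_0)$. This note is about their dependence on the stratification $\cS$.

\medskip
For intersection homology, independence of the stratification goes back to Goresky and MacPherson
(\cite{GM2}). King (\cite{King}) proved it for the CS sets of Siebenmann (\cite{Sieb}) by comparing
a stratification with a coarser one. Perversities that depend on the strata, and not only on their
codimensions, are treated in \cite{CST3,Short,Sar}. For intersection homotopy, Chataur,
Saralegi-Aranguren and Tanr\'e (\cite{CST9}) proved the invariance for GM-perversities when the
regular part does not change. They also observed that it fails for the double suspension of the
Poincar\'e sphere.

\medskip
Saralegi-Aranguren and Tanr\'e (\cite{ST}) then considered a \emph{CS-coarsening} $(X,\cS,\cT)$,
that is, two structures of CS set on $X$ such that $\cS$ refines $\cT$. They equip $\cS$ with a
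\emph{$K$-perversity} $\ov p$ and $\cT$ with its pushforward $\iota_\star\ov p$. A singular stratum
of $\cS$ lying in the regular part of $\cT$ is called \emph{exceptional}. (All definitions are
recalled below.) We give a new proof of their two main theorems, in the following form.

\begin{theorem}\label{thm:one}
Let $\ov p$ be a $K$-perversity on a CS-coarsening $(X,\cS,\cT)$ which has no exceptional stratum.
Then $\crG_{\ov p}(X,\cS)\subset\crG_{\iota_\star\ov p}(X,\cT)$, and this inclusion is a homotopy
equivalence. In particular,
$$\pi_\star^{\ov p}(X,\cS,x_0)\cong\pi_\star^{\iota_\star\ov p}(X,\cT,x_0)$$
for every regular point $x_0$ of $(X,\cS)$.
\end{theorem}

\begin{theorem}\label{thm:two}
The conclusion of Theorem~\ref{thm:one} holds for a $K$-perversity $\ov p$ on an arbitrary
CS-coarsening, provided that each point of each exceptional stratum has a link $L$ with
$\pi_1^{\ov p}(\rc L)=\{1\}$.
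\end{theorem}

In \cite{ST}, both statements assume $\ov p\leq\ov t$, and the second one assumes that $(X,\cS)$ is
a normal connected Thom-Mather space with finitely many strata. These assumptions play no role
here. The remaining condition on links is necessary if the conclusion is to hold on all open
subsets (Proposition~\ref{prop:sharp}).

\medskip
Let us compare the methods. In \cite{ST}, the coarsening is factored into simple ones, whose charts
have three normal forms (\cite{Sar}). The invariance is then established separately for $\pi_0$,
for $\pi_1$ and for homology with local coefficients. The Thom-Mather structure enters in the
$\pi_1$ step, through a Van Kampen theorem and the fibrations given by tubular neighborhoods.

We compare $\cS$ and $\cT$ directly, in all degrees at once. Let $S\in\cS$ have codimension $b$ in a
singular stratum $T\in\cT$. Near a point of $S$, removing $S$ instead of the whole of $T$ raises by
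$b$ the connectivity of the inclusion into the coarse Gajer space (Proposition~\ref{prop:remove}).
The reason is that the complement of $S$ in $T$ has locally no reduced homology below degree
$b-1$, and that it appears only through its suspensions, to which the Hurewicz theorem applies. This
estimate and the inequalities defining a $K$-perversity show that the coarse Gajer space satisfies
the cone formula of the fine one. An induction on the skeleta ends the proof. Along an exceptional
stratum there is no suspension, and the hypothesis on $\pi_1$ takes its place.

\medskip
Several ideas are borrowed. The plan is a homotopical version of the second proof in Friedman's note
\cite{Short}, where the coarse Deligne sheaf is shown to satisfy the axioms of the fine one by a
K\"unneth formula in a coarse chart. The inequalities of Lemma~\ref{lem:ineq} appear there too. Our
join replaces that K\"unneth formula, and its connectivity is computed as in Milnor's paper
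\cite{Milnor}. The final induction follows the Mayer-Vietoris argument of King (\cite{King},
\cite[Theorem~5.1.4]{Book}). The basic properties of Gajer spaces in Section~\ref{sec:gajer} come
from \cite{Gajer,CST9}. For connected open sets, Proposition~\ref{prop:small} is deduced in
\cite{CST10} from the Mayer-Vietoris and Van Kampen theorems of \cite{CST9}. We prove it directly by
moving the vertices of a subdivision, an idea used for chains in \cite{CST8}. All the properties of
Gajer spaces that we need are proved below.

\medskip
We end with some conventions. The open cone on a compact Hausdorff space $L$ is
$\rc L=L\times[0,1[\,/\,L\times\{0\}$. Its apex is $\tv$, and $s\cdot[z,t]=[z,st]$ for $s\in[0,1]$.
We write $J^a$ for the open cube $]-1,1[^a$. Homotopical terms applied to simplicial sets refer to
their realizations, and products of CW-complexes have the CW topology. A pair $(Y,Y')$ is
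\emph{$N$-connected} if every map $(D^j,S^{j-1})\to(Y,Y')$ with $0\leq j\leq N$ can be deformed,
through maps of pairs, into $Y'$. We write $\pi_jY=0$ if every map $S^j\to Y$ is homotopic to a
constant. Both properties pass to homotopy retracts.

\section{CS sets, coarsenings and perversities}\label{sec:cs}

\begin{quote}
We recall the setting of \cite{ST} and reduce the conditions on a $K$-perversity to two
inequalities.
\end{quote}

A \emph{filtered space} of formal dimension $n$ is a space $X$ with closed subsets
$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X$. Its \emph{strata} of
dimension $a$ and codimension $n-a$ are the components of $X_a\menos X_{a-1}$. Those of dimension
$n$ are \emph{regular} and the others are \emph{singular}.

\begin{definition}
A Hausdorff filtered space $(X,\cS)$, with set of strata $\cS$, is a \emph{CS set} if each
$X_a\menos X_{a-1}$ is a topological $a$-manifold and if each point $x$ of a singular stratum $S$ of
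dimension $a$ has a \emph{conical chart}. This is an open neighborhood $V$ of $x$ with an
identification $V=J^a\times\rc L$, where $L$ is a compact filtered space of formal dimension
$n-a-1$, called a \emph{link} of $x$, such that
$$x=(0,\tv),\qquad V\cap X_a=J^a\times\{\tv\},\qquad V\cap X_{a+i+1}=J^a\times\rc L_i
\quad\text{for } 0\leq i\leq n-a-1.$$
\end{definition}

In a chart, $V\cap S=J^a\times\{\tv\}$ is closed, and each connected set
$J^a\times\{z\}\times\,]0,1[$, with $z\in L$, lies in a single stratum. The regular part of a CS set
is dense. We use two standard facts (\cite[Lemmas 2.3.7 and 2.3.8]{Book}). The family of strata is
locally finite. If a stratum $S$ meets the closure of a stratum $Q$, then $S\subset\ov Q$; we write
$S\preceq Q$, and we have $\dim S<\dim Q$ unless $S=Q$.

\begin{definition}
A \emph{CS-coarsening} $(X,\cS,\cT)$ consists of two CS sets $(X,\cS)$ and $(X,\cT)$ such that each
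$S\in\cS$ is contained in a stratum $S^\iota\in\cT$. A singular stratum $S$ is \emph{exceptional}
when $S^\iota$ is regular.
\end{definition}

The two regular parts are dense open manifolds, so the two filtrations have the same dimension $n$.

A \emph{perversity} is a map $\ov p\colon\cS\to\Z\cup\{\pm\infty\}$ which vanishes on the regular
strata. The top perversity is given on singular strata by $\ov t(S)=\codim S-2$, and
$D\ov p=\ov t-\ov p$. The \emph{pushforward} of $\ov p$ is given on the singular strata $T\in\cT$ by
$\iota_\star\ov p(T)=\inf\{\ov p(S)\mid S^\iota=T\}$.

\begin{definition}
A perversity $\ov p$ on $\cS$ is a \emph{$K$-perversity} on $(X,\cS,\cT)$ if, whenever
$S^\iota=Q^\iota$,
\begin{enumerate}[(K1)]
\item $S\preceq Q$ implies $\ov p(Q)\leq\ov p(S)\leq\ov p(Q)+\ov t(S)-\ov t(Q)$,
\item $\dim S=\dim Q$ implies $\ov p(S)=\ov p(Q)$.
\end{enumerate}
\end{definition}

It is convenient to replace a perversity by its \emph{weight}, the positive part of
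$\codim-\ov p$. For a $K$-perversity $\ov p$ and its pushforward, we denote the weights by
$$d(S)=\max\bigl(0,\codim S-\ov p(S)\bigr),\qquad
e(T)=\max\bigl(0,\codim T-\iota_\star\ov p(T)\bigr).$$
We regard them as functions $X\to\N\cup\{\infty\}$, constant on the strata of $\cS$ and of $\cT$
respectively.

\begin{lemma}\label{lem:ineq}
Let $S\in\cS$, $T=S^\iota$ and $b=\dim T-\dim S$. Then
$$e(T)\leq d(S)\leq e(T)+b.$$
If $S$ is exceptional, then $2\leq d(S)\leq b$.
\end{lemma}

\begin{proof}
Among the strata $Q\subset T$ with $S\preceq Q$, choose one of maximal dimension. By local
finiteness, each point of $Q$ has a neighborhood meeting only strata $Q'\succeq Q$. The only one of
these inside $T$ is $Q$. So $Q$ is open in $T$, and $\dim Q=\dim T$.

If $T$ is singular, (K1) reads $\ov p(Q)\leq\ov p(S)\leq\ov p(Q)+b$. By (K2), the value $\ov p(Q)$ is
the same for all $S\subset T$. It is therefore equal to $\iota_\star\ov p(T)$, and the inequalities
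follow. If $T$ is regular, so is $Q$, and $e(T)=0$. Either $S=Q$ and $d(S)=0$, or $S$ is exceptional
of codimension $b$ and (K1) reads $0\leq\ov p(S)\leq b-2$.
\end{proof}

\section{Gajer spaces}\label{sec:gajer}

\begin{quote}
We describe Gajer spaces in terms of weights and prove two properties of them: the cone formula
and a theorem of small simplices.
\end{quote}

A subset of a Euclidean simplex $\Delta$ has \emph{codimension $\geq c$} if it lies in a finite union
of affine subspaces of codimension $\geq c$ in the affine span $\aff\Delta$. For $c>\dim\Delta$,
this means that it is empty. This is the polyhedral dimension of \cite{Gajer,CST8}.

\begin{definition}
Let $Y$ be a space and $w\colon Y\to\N\cup\{\infty\}$ a function. A singular simplex
$\sigma\colon\Delta\to Y$ is \emph{allowable} if the set $\{w\circ\sigma\geq c\}$ has codimension
$\geq c$ for each integer $c\geq1$. It is \emph{full} if it is allowable together with all its faces.
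We denote by $\crG_wY$ the set of full simplices. Subspaces of $Y$ carry the restriction of $w$.
\end{definition}

Gajer's space $\crG_{\ov p}(X,\cS)$ is defined in the same way from the following condition: for
each singular stratum $S$, the set $\sigma^{-1}S$ has codimension $\geq\codim S-\ov p(S)$. In a CS
set a simplex meets only finitely many strata, so this is allowability for the weight of $\ov p$.
The same applies to open subsets and to cones on links, with the induced perversities. Since
$e\leq d$ by Lemma~\ref{lem:ineq}, we get
$$\crG_{\ov p}(X,\cS)=\crG_dX\subset\crG_eX=\crG_{\iota_\star\ov p}(X,\cT).$$

Preimages under surjective affine maps keep their codimension. Hence $\crG_wY$ is stable under
degeneracies and is a simplicial subset of $\Sing Y$. It is also a Kan complex. Indeed, subdivide
$\Delta$ at the barycenter of the facet opposite to a vertex $v$, and send this barycenter to $v$.
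This gives a retraction of $\Delta$ onto the horn at $v$. It maps each top-dimensional piece of
$\Delta$, and of that facet, affinely onto a facet of the horn, so it produces full fillers.

If the weight of a product $M\times Y$ is pulled back from $Y$, the definition gives
\begin{equation}\label{eq:product}
\crG_w(M\times Y)=\Sing M\times\crG_wY.
\end{equation}
In particular, maps and homotopies which preserve weights induce simplicial maps and homotopies.
Formula \eqref{eq:product} applies to a conical chart $J^a\times\rc L$ and the weight of any
perversity.

\begin{proposition}\label{prop:cone}
Let $w$ be the weight of a perversity on a CS set, $V=J^a\times\rc L$ a conical chart at a point of a
singular stratum $S$, and $\delta=w(S)$. Set $N=\max(0,\delta-1)$. Then
\begin{enumerate}[i)]
\item $\pi_j\crG_w(\rc L)=0$ for $j\geq N$,
\item the pair $(\crG_w(\rc L),\crG_w(\rc L\menos\tv))$ is $N$-connected.
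\end{enumerate}
The same holds with $V$ and $V\menos S$ in place of $\rc L$ and $\rc L\menos\tv$.
\end{proposition}

\begin{proof}
i) As $\crG_w(\rc L)$ is a Kan complex, it suffices to extend a map
$f\colon\partial\Delta^{j+1}\to\rc L$, full on each facet, to a full simplex. Let $\beta$ be the
barycenter of $\Delta^{j+1}$ and set $\tau((1-s)\beta+sy)=s\cdot f(y)$ for
$y\in\partial\Delta^{j+1}$. If $s>0$, the points $s\cdot f(y)$ and $f(y)$ have the same weight.
Apart from $\beta$, the set $\{w\circ\tau\geq c\}$ therefore lies in the cone of apex $\beta$ on
$\{w\circ f\geq c\}$, which has codimension $\geq c$. It contains $\beta$ only if
$c\leq\delta\leq j+1$, and a point has codimension $j+1$. So $\tau$ is full.

ii) A full simplex of dimension $<\delta$ misses $\tv$. This settles the case $\delta\geq1$. If
$\delta=0$, then $\crG_w(\rc L)$ is connected by i), and $\crG_w(\rc L\menos\tv)$ is non-empty
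because it contains the regular points.

The last assertion follows from \eqref{eq:product}.
\end{proof}

\begin{proposition}\label{prop:small}
If $Y$ is the union of two open subsets $U_1$ and $U_2$, the inclusion
$\crG_wU_1\cup\crG_wU_2\subset\crG_wY$ is a weak equivalence.
\end{proposition}

\begin{proof}
Denote this inclusion by $G'\subset G$, and call a subset of $Y$ \emph{small} if it lies in $U_1$ or
in $U_2$. By simplicial approximation (see \cite{Jardine}), any map $(D^j,S^{j-1})\to(|G|,|G'|)$ is
homotopic, as a map of pairs, to a simplicial map $(K,K')\to(G,G')$ from a finite ordered
triangulation of $(D^j,S^{j-1})$. We have to deform the latter into $G'$. View it as a continuous map
$f\colon|K|\to Y$, allowable on each simplex of $K$, such that each simplex of $K'$ has a small image.

Choose a subdivision of $K$ whose simplices all have small images. Let $P$ be a triangulation of
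$|K|\times[0,1]$ equal to $K$ at the bottom and to this subdivision at the top. We build it by coning
the prisms $E\times[0,1]$, for $E\in K$, from interior points, in order of increasing dimension.
Order the vertices of $P$ compatibly with $K$. For a vertex $v$ of $P$, let $F_v$ be the open simplex
of $K$ containing the projection of $v$. Each $y=(y_v)\in\prod_vF_v$ defines a map
$$h_y\colon|P|\to|K|,\qquad h_y(v)=y_v,$$
affine on the simplices of $P$. It is the identity at the bottom and sends each prism
$E\times[0,1]$ into $E$. So the simplices of $|K'|\times[0,1]$ have small images under $f\circ h_y$.
The same is true of the top simplices when $h_y$ is close to the projection, that is, for $y$ in a
non-empty open set. It now suffices to show that, for almost every $y$, the map $f\circ h_y$ is
allowable on every simplex of $P$. For $y$ in that open set it then defines a simplicial map
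$P\to G$, which is the required deformation.

Let $\tau$ be an open simplex of $P$ with vertices $v_0,\dots,v_r$, and let $E$ be the simplex of $K$
spanned by $F_{v_0},\dots,F_{v_r}$. In barycentric coordinates, the evaluation map is
$$\textstyle\tau\times\prod_vF_v\to\aff E,\qquad(t,y)\mapsto h_y(t)=\sum_it_i\,y_{v_i}.$$
It is a submersion: the image of its differential contains the directions of all the $F_{v_i}$ and
the vectors $y_{v_i}-y_{v_0}$, and these span the direction of $E$. By the parametric transversality
theorem (\cite[\S2.3]{GP}), $h_y|_\tau$ is transverse to any given affine subspace of $\aff E$ for
almost every $y$. Now $E\cap\{w\circ f\geq c\}$ lies in finitely many affine subspaces of codimension
$\geq c$, and is empty for $c>\dim E$. Hence, for almost every $y$, the set
$\tau\cap\{w\circ f\circ h_y\geq c\}$ has codimension $\geq c$ in $\tau$ for all $c$ and all $\tau$.
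A closed simplex is the finite union of its open faces, so this is allowability.
\end{proof}

\section{Connectivity of complements}\label{sec:remove}

\begin{quote}
We estimate the effect on a Gajer space of removing a submanifold from a stratum. The submanifold
may be wildly embedded, so we use duality instead of general position.
\end{quote}

Let $Z$ be a closed subset of $J^m$ which is a topological manifold of dimension $m-b$, with
$b\geq1$. Alexander duality (\cite[\S6.9]{Spanier}) gives
$H_{j+1}(J^m,J^m\menos Z)\cong H_c^{m-j-1}(Z)$, and this group vanishes for $j+1<b$. Thus
\begin{equation}\label{eq:alexander}
J^m\menos Z\neq\emptyset\qquad\text{and}\qquad
\widetilde H_j(J^m\menos Z;\Z)=0\quad\text{for } j\leq b-2.
\end{equation}

Recall also that an $N$-connected CW-pair $(C,C')$ is homotopy equivalent, relative to $C'$, to one
whose cells outside $C'$ have dimension $>N$ (\cite[Corollary~4.16]{Hatcher}). Consequently,
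attaching $N$-connected CW-pairs to a space, simultaneously or successively, gives an $N$-connected
pair.

\begin{proposition}\label{prop:remove}
Let $w$ be the weight of a perversity on a CS set and $W=J^m\times\rc L$ a conical chart at a point
of a singular stratum $T$. Let $Z$ be a non-empty closed subset of $T\cap W=J^m$ which is a
topological manifold of dimension $m-b$. Then the pair $(\crG_wW,\crG_w(W\menos Z))$ is
$(w(T)+b-1)$-connected.
\end{proposition}

\begin{proof}
If $b=0$, then $Z=J^m$ and Proposition~\ref{prop:cone} applies. If $w(T)=\infty$, no full simplex
meets $T$. So let $b\geq1$ and $w(T)<\infty$, and set
$$B=|\Sing J^m|,\quad A=|\Sing(J^m\menos Z)|,\quad C=|\crG_w(\rc L)|,\quad
C'=|\crG_w(\rc L\menos\tv)|.$$
The space $W\menos Z$ is the union of the open sets $(J^m\menos Z)\times\rc L$ and
$J^m\times(\rc L\menos\tv)$. By \eqref{eq:product} and Proposition~\ref{prop:small}, the pair in the
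statement is equivalent to
$$(B\times C,\;A\times C\cup B\times C').$$
By Proposition~\ref{prop:cone}\,ii), we may replace $(C,C')$ by a CW-pair whose cells outside $C'$
have dimensions $s\geq\max(1,w(T))$. Then $B\times C$ is obtained from $A\times C\cup B\times C'$ by
attaching, for each of these cells, a copy of
\begin{equation}\label{eq:cell}
(B\times D^s,\;A\times D^s\cup B\times S^{s-1}).
\end{equation}
Since $B$ is contractible, the subspace in \eqref{eq:cell} has the homotopy type of the join
$A*S^{s-1}$, which is the $s$-fold unreduced suspension of $A$. By \eqref{eq:alexander}, its reduced
homology vanishes in degrees $\leq s+b-2$. If $s=b=1$, this says that it is connected. Otherwise it is
simply connected, because either $s\geq2$ and $A$ is non-empty, or $b\geq2$ and $A$ is connected. By
the Hurewicz theorem, it is $(s+b-2)$-connected in all cases. So each pair \eqref{eq:cell} is
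$(s+b-1)$-connected, and $s\geq w(T)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:one} and \ref{thm:two}}\label{sec:proof}

\begin{quote}
We fix a $K$-perversity on a CS-coarsening $(X,\cS,\cT)$, with weights $d$ and $e$. An open subset
$U$ of $X$ is called \emph{good} if $\crG_dU\subset\crG_eU$ is a weak equivalence. We show that this
property passes to unions and to conical charts.
\end{quote}

\begin{lemma}\label{lem:union}
Let $\cB$ be a family of good open subsets such that the intersection of two members is a member or
is empty. Then any union of members of $\cB$ is good.
\end{lemma}

\begin{proof}
If $U_1$, $U_2$ and $U_1\cap U_2$ are good, so is $U_1\cup U_2$. This follows from
Proposition~\ref{prop:small}, since $\crG_wU_1\cup\crG_wU_2$ is the homotopy pushout of its two terms
along $\crG_w(U_1\cap U_2)$, for $w=d$ and for $w=e$. Finite unions follow by induction, because
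$(U_1\cup\dots\cup U_{r-1})\cap U_r$ is a union of at most $r-1$ members. Finally, simplices have
compact images, so the Gajer space of an arbitrary union is the directed union of those of the finite
subunions. Directed unions preserve weak equivalences.
\end{proof}

\begin{proposition}\label{prop:local}
Let $V=J^a\times\rc L$ be a conical chart of $(X,\cS)$ at a point $x$ of a singular stratum $S$. If
$S$ is exceptional, suppose $\pi_1^{\ov p}(\rc L)=\{1\}$. If $V\menos S$ is good, then $V$ is good.
\end{proposition}

\begin{proof}
Set $\delta=d(S)$, $T=S^\iota$ and $b=\dim T-a$. We claim that
\begin{equation}\label{eq:claim}
(\crG_eV,\crG_e(V\menos S))\text{ is $(\delta-1)$-connected}\quad\text{and}\quad
\pi_j\crG_eV=0\text{ for } j\geq\max(0,\delta-1).
\end{equation}
The same holds for $\crG_d$ by Proposition~\ref{prop:cone}, and the result follows from this. Indeed,
if $\delta\leq1$, both $\crG_dV$ and $\crG_eV$ are contractible. If $\delta\geq2$, consider the square
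$$\xymatrix{
\crG_d(V\menos S)\ar[r]\ar[d]_{\simeq}&\crG_dV\ar[d]\\
\crG_e(V\menos S)\ar[r]&\crG_eV.
}$$
The horizontal maps are bijective on $\pi_j$ for $0\leq j\leq\delta-2$ and all basepoints, hence so is
the right vertical map. For $j\geq\delta-1$, both spaces on the right have $\pi_j=0$.

\medskip
To prove \eqref{eq:claim}, choose a neighborhood $W\subset V$ of $x$ as follows. If $T$ is singular,
$W$ is a conical chart of $(X,\cT)$ at $x$. If $T$ is regular, $W$ is an open subset of $T$
homeomorphic to $J^n$. In both cases, $S\cap W$ is closed in $W$ and is a manifold of codimension $b$
in $T\cap W$.

For $0<\lambda\leq1$, define $h_\lambda\colon V\to V$ by $h_\lambda(u,y)=(\lambda u,\lambda\cdot y)$.
This map leaves each point in its $\cS$-stratum, so it preserves $e$ and $V\menos S$. As $L$ is
compact, $h_\varepsilon(V)\subset W$ for some $\varepsilon>0$. The composite
$$(V,V\menos S)\xrightarrow{\;h_\varepsilon\;}(W,W\menos S)\hookrightarrow(V,V\menos S)$$
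is joined to the identity by the maps $h_\lambda$. Therefore $(\crG_eV,\crG_e(V\menos S))$ is a
homotopy retract of $(\crG_eW,\crG_e(W\menos S))$.

\medskip\noindent
$\bullet$ \emph{The stratum $T$ is singular.} The pair $(\crG_eW,\crG_e(W\menos S))$ is
$(e(T)+b-1)$-connected by Proposition~\ref{prop:remove}, and $\pi_j\crG_eW=0$ for
$j\geq\max(0,e(T)-1)$ by Proposition~\ref{prop:cone}. Both properties pass to the retract. They imply
\eqref{eq:claim}, since $e(T)\leq\delta\leq e(T)+b$ by Lemma~\ref{lem:ineq}.

\medskip\noindent
$\bullet$ \emph{The stratum $T$ is regular.} Here $2\leq\delta\leq b$ by Lemma~\ref{lem:ineq}. The
weight $e$ vanishes on $W$, hence on $V$, so that $\crG_e=\Sing$ on the subsets of $V$. As $V$ is
contractible, \eqref{eq:claim} says that $V\menos S$ is $(\delta-2)$-connected. This space is a
homotopy retract of $W\menos S$. By \eqref{eq:alexander}, its reduced homology vanishes in degrees
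$\leq b-2$, and in particular it is connected. If $\delta\geq3$, the goodness of $V\menos S$ and
Proposition~\ref{prop:cone} give
\begin{equation}\label{eq:pi1}
\pi_1(V\menos S)\cong\pi_1\crG_d(V\menos S)\cong\pi_1\crG_dV\cong\pi_1^{\ov p}(\rc L).
\end{equation}
This group is trivial by hypothesis, and the Hurewicz theorem concludes.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and \ref{thm:two}]
The first theorem is a special case of the second. Let $X_a$ be the skeleta of $\cS$. We show, by
decreasing induction on $a$, that every open subset of $X\menos X_{a-1}$ is good. For $a=n$, this
holds because $d=e=0$ on $X\menos X_{n-1}$.

Let $a<n$ and suppose that all open subsets of $X\menos X_a$ are good. At each point of each stratum
$S$ of dimension $a$, choose a conical chart $V=J^a\times\rc L$, with $\pi_1^{\ov p}(\rc L)=\{1\}$ if
$S$ is exceptional. Call a \emph{box} of $V$ a subset $R\times(\varepsilon\cdot\rc L)$, where
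$R\subset J^a$ is a product of open intervals and $0<\varepsilon\leq1$. After rescaling, a box is a
conical chart with the same link $L$. Since $V\menos S\subset X\menos X_a$, every box is good by
Proposition~\ref{prop:local}. The boxes and the open subsets of $V\menos S$ form a basis of $V$ which
is stable under intersection. By Lemma~\ref{lem:union}, every open subset of $V$ is good.

Next, the open sets contained in $X\menos X_a$ or in one of the chosen charts form a basis of
$X\menos X_{a-1}$ which is stable under intersection. A second application of Lemma~\ref{lem:union}
completes the induction.

For $a=0$, we find that $X$ is good. Finally, a weak equivalence between Kan complexes is a homotopy
equivalence.
\end{proof}

\section{Links, refinements and GM-perversities}\label{sec:consequences}

\begin{quote}
We show that the hypothesis of Theorem~\ref{thm:two} is the exact local condition, and we express it
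with ordinary fundamental groups. We then apply the theorem to pullback perversities and to
GM-perversities.
\end{quote}

\begin{proposition}\label{prop:sharp}
For a $K$-perversity $\ov p$ on a CS-coarsening, the following are equivalent.
\begin{enumerate}[(a)]
\item Every open subset of $X$ is good.
\item Each point of each exceptional stratum has a link $L$ with $\pi_1^{\ov p}(\rc L)=\{1\}$.
\item Each point of each exceptional stratum $S$ with $D\ov p(S)\geq1$ has a simply connected link.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=J^a\times\rc L$ be a chart along an exceptional stratum $S$, with $V\menos S$ good. We have
seen that $V\menos S\simeq L$ is connected, and $d(S)=D\ov p(S)+2$. The group $\pi_1^{\ov p}(\rc L)$
is trivial if $D\ov p(S)=0$, by Proposition~\ref{prop:cone}. It is isomorphic to $\pi_1(L)$ if
$D\ov p(S)\geq1$, by \eqref{eq:pi1}. So the induction of Section~\ref{sec:proof} works with either
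(b) or (c), and gives (a). Conversely, (a) implies that $\crG_dV\simeq\Sing V$ is contractible. This
gives (b), and then (c), for every link.
\end{proof}

The \emph{pullback} of a perversity $\ov q$ on $\cT$ is defined by
$\iota^\star\ov q(S)=\ov q(S^\iota)$.

\begin{corollary}
Let $(X,\cS,\cT)$ be a CS-coarsening whose exceptional strata have codimension $\geq2$, and let
$\ov q$ be a perversity on $\cT$. If each point of each exceptional stratum has a link $L$ with
$\pi_1^{\iota^\star\ov q}(\rc L)=\{1\}$, then the inclusion
$\crG_{\iota^\star\ov q}(X,\cS)\subset\crG_{\ov q}(X,\cT)$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
The perversity $\iota^\star\ov q$ satisfies (K2) and has pushforward $\ov q$. Condition (K1) follows
from the inequality $\ov t(Q)\leq\ov t(S)$ for $S\preceq Q$ and $S^\iota=Q^\iota$. This inequality
could fail only for an exceptional stratum $S$ of codimension~1. So Theorem~\ref{thm:two} applies.
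\end{proof}

A \emph{GM-perversity} is a function of the codimension $k\geq2$ such that $\ov p(2)=0$ and
$\ov p(k)\leq\ov p(k+1)\leq\ov p(k)+1$.

\begin{corollary}
Let $\ov p$ be a GM-perversity, and let $\cS$ and $\cS'$ be two structures of CS set on $X$ without
strata of codimension~1. Suppose that, in each of them, every singular point with a Euclidean
neighborhood has a link $L$ with $\pi_1^{\ov p}(\rc L)=\{1\}$. Then
$\crG_{\ov p}(X,\cS)$ and $\crG_{\ov p}(X,\cS')$ are homotopy equivalent.
\end{corollary}

\begin{proof}
The space $X$ has an intrinsic structure of CS set which coarsens all the others (\cite{King},
\cite[Proposition~2.10.5]{Book}). The points of the exceptional strata of such a coarsening have
Euclidean neighborhoods. The growth condition and the resulting bounds $0\leq\ov p(k)\leq k-2$ give
(K1), and (K2) is clear. The pushforward of $\ov p$ is $\ov p$ by the proof of Lemma~\ref{lem:ineq}.
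It remains to apply Theorem~\ref{thm:two} to $\cS$ and to $\cS'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CST3}
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e,
\emph{Intersection homology. General perversities and topological invariance},
Illinois J. Math. \textbf{63} (2019), 127--163.

\bibitem{CST8}
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e,
\emph{A reasonable notion of dimension for singular intersection homology}, arXiv:2211.06090.

\bibitem{CST9}
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e,
\emph{Relation between intersection homology and homotopy groups}, arXiv:2211.06096.

\bibitem{CST10}
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e,
\emph{Homotopy truncations of homotopically stratified spaces}, arXiv:2304.14983.

\bibitem{Book}
G.~Friedman, \emph{Singular intersection homology}, Cambridge University Press, 2020.

\bibitem{Short}
G.~Friedman, \emph{Two short proofs of the topological invariance of intersection homology},
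arXiv:1904.06456.

\bibitem{Gajer}
P.~Gajer, \emph{The intersection Dold-Thom theorem}, Topology \textbf{35} (1996), 939--967.

\bibitem{GM2}
M.~Goresky and R.~MacPherson, \emph{Intersection homology. II},
Invent. Math. \textbf{72} (1983), 77--129.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Jardine}
J.~F.~Jardine, \emph{Simplicial approximation}, Theory Appl. Categ. \textbf{12} (2004), 34--72.

\bibitem{King}
H.~C.~King, \emph{Topological invariance of intersection homology without sheaves},
Topology Appl. \textbf{20} (1985), 149--160.

\bibitem{Milnor}
J.~Milnor, \emph{Construction of universal bundles. II},
Ann. of Math. \textbf{63} (1956), 430--436.

\bibitem{Sar}
M.~Saralegi-Aranguren, \emph{Refinement invariance of intersection (co)homologies},
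arXiv:1909.05929.

\bibitem{ST}
M.~Saralegi-Aranguren and D.~Tanr\'e,
\emph{Intersection homotopy, refinements and coarsenings}, arXiv:2508.03224.

\bibitem{Sieb}
L.~C.~Siebenmann, \emph{Deformation of homeomorphisms on stratified sets},
Comment. Math. Helv. \textbf{47} (1972), 123--163.

\bibitem{Spanier}
E.~H.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
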